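# The relaxation complexity is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaibel and Weltge asked whether the relaxation complexity rc(X) of a finite set X ⊂ ℤ^d, or its rational version rc_ℚ(X), can be computed. We show that neither can, even in a fixed dimension. We also extend the positive results of Averkov and Schymura: the two numbers coincide and are computable whenever conv X has no hollow lattice projection of codimension two.

## 1. Introduction

A set X ⊂ ℤ^d is *lattice-convex* if conv X ∩ ℤ^d = X. All such sets below are finite and full-dimensional. A *relaxation* of X is a polyhedron P with P ∩ ℤ^d = X. The least number of facets of a relaxation is rc(X), and that of a rational relaxation is rc_ℚ(X). Kaibel and Weltge [KW] introduced these numbers and asked whether they are computable; this is Question (Q3) in [AS].

### Previous results

Weltge settled the case d = 2. Averkov and Schymura [AS] proved that rc = rc_ℚ for d ≤ 4, and that this number is computable for d ≤ 3. In every dimension, they proved equality and computability in three cases:

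- (a) X meets every residue class modulo 2;
- (b) conv X has an interior lattice point;
- (c) the lattice width of X exceeds the finiteness threshold width w^∞(d).

More generally, their method applies when X has finitely many *observers*, that is, lattice points y ∉ X for which X ∪ {y} is lattice-convex.

Later, Averkov, Hojny and Schymura [AHS] showed that lower bounds on rc(X) cannot always be certified by finitely many excluded points. Aprile, Averkov, Di Summa and Hojny [AADH] showed that rc and rc_ℚ differ in every dimension d ≥ 5. Averkov, Keil and Weltge [AKW] proved rc({0, e_1, …, e_d}) = Θ(log d). To my knowledge, the computability question has remained open for both rc and rc_ℚ.

### New results

**Theorem 1.** Let m, D ≥ 1, let $N=2m\binom{m+D-1}{m}$, and let d ≥ 10N² + 30N + 4. There is an integer k = k(m, D, d) with the following property. From any Φ ∈ ℤ[x_1, …, x_m] of degree at most D, one can compute a finite family 𝒳 of lattice-convex subsets of ℤ^d such that the following are equivalent:

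1. Φ has a zero in positive integers;
2. rc_ℚ(X) ≤ k for some X ∈ 𝒳;
3. rc(X) ≤ k for some X ∈ 𝒳.

**Corollary 2.** For every fixed d ≥ 2·10¹⁴, neither rc nor rc_ℚ is computable on subsets of ℤ^d. More precisely, for a suitable fixed k, neither {X : rc(X) > k} nor {X : rc_ℚ(X) > k} is recursively enumerable. Moreover, no computable function of X bounds the least encoding length of a rational relaxation with rc_ℚ(X) facets.

Thus no system of effectively checkable certificates proves all true lower bounds on the relaxation complexity.

Our second theorem is positive. A polytope is *hollow* if it has no interior lattice point.

**Theorem 3.** Let d ≥ 3 and let X ⊂ ℤ^d be lattice-convex. Suppose that conv π(X) is not hollow for any surjective homomorphism π: ℤ^d → ℤ^{d−2}. Then every relaxation of X is bounded, rc(X) = rc_ℚ(X), and this number is computable from X.

This contains cases (b) and (c), and it also covers sets with infinitely many observers (Section 7). I have not optimized the dimension in Corollary 2. Computability for all X remains open in the smaller dimensions d ≥ 4.

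### Plan of the proof of Theorem 1

Section 3 encodes Φ as the problem of covering finitely many lattice rays by two open halfspaces. A relaxation of a finite set needs many further inequalities, and these might help to cover the rays. Sections 4 and 5 add the further inequalities in such a way that they cannot help. In both sections, we show that the first added inequality to interfere would leave a forbidden lattice point uncut.

Section 5 uses the hiding-set argument of [KW] and the parity configuration of Jeroslow [Je].

## 2. Conventions

Write [N] = {1, …, N}, and write Σz for the sum of the coordinates of z. For c ∈ {0,1}^q, define the affine function

$$\operatorname{dist}_c(z)=\sum_{c_l=0}z_l+\sum_{c_l=1}(1-z_l).$$

On {0,1}^q it is the Hamming distance from c. The *nearest vertex* of z ∈ ℤ^q is the c ∈ {0,1}^q with c_l = 1 exactly when z_l ≥ 1. It satisfies

$$\operatorname{dist}_c(z)=-\|z-c\|_1. \tag{1}$$

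An *open cone* is a set {a : a·v > 0 for all v ∈ V}, given by a finite set V of integer vectors. By Fourier–Motzkin elimination, a coordinate projection of an open cone is an open cone and can be computed. We may therefore use auxiliary real variables when defining open cones.

**Lemma 4.** Suppose the normals of a finite system of weak linear inequalities positively span ℝ^n. After any sufficiently small perturbation of the coefficients, the normals still positively span, and every integer solution of the new system solves the old one.

*Proof.* Positive spanning means that max_{‖x‖=1} min_i a_i·x < 0. This persists under small perturbations and confines all the perturbed solution sets to one ball. Each of the finitely many integer non-solutions in that ball remains a non-solution. ∎

## 3. From equations to coverings of rays

Regard f ∈ ℝ^{2N} as an N-tuple of affine functions f_t(s) = f_t(0) + f′_t s. A pair (f, g) is a *cover* if

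$$\min\{f_t(s),g_t(s)\}<0\qquad\text{for all }t\in[N]\text{ and all integers }s\ge0 .$$

**Lemma 5.** From Φ one can compute open cones C_1, C_2 ⊂ ℝ^{2N}, with f′_t g′_t < 0 for all (f, g) ∈ C_1 × C_2 and all t, such that:

(i) if Φ has a positive integer zero, then C_1 × C_2 contains a rational cover;

(ii) if C_1 × C_2 contains a cover, then Φ has a positive integer zero.

*Proof.* Write Φ = Σ c_μ μ, where μ runs over the monomials of degree at most D. Identify [N] with the set of triples (i, μ, ±) with i ∈ [m] and deg μ < D. For affine functions of s, write h ≻ h̃ if both coefficients of h exceed the corresponding coefficients of h̃. This implies h(s) > h̃(s) for s ≥ 0.

Let C_1 consist of those f for which there are positive reals U_μ, L_μ (deg μ ≤ D), where U_1 and L_1 are the same variable, such that

$$f_{i,\mu,+}\succ sU_\mu-U_{x_i\mu},\qquad f_{i,\mu,-}\succ L_{x_i\mu}-sL_\mu,\qquad f'_{i,\mu,-}<0,$$

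$$\sum_{c_\mu>0}c_\mu U_\mu+\sum_{c_\mu<0}c_\mu L_\mu<U_1,\qquad \sum_{c_\mu>0}c_\mu L_\mu+\sum_{c_\mu<0}c_\mu U_\mu>-U_1. \tag{2}$$

Let C_2 consist of those g for which there are positive reals ξ_0, …, ξ_m such that

$$g_{i,\mu,+}\succ \xi_i+\xi_0-s\xi_0,\qquad g_{i,\mu,-}\succ s\xi_0-\xi_i,\qquad g'_{i,\mu,+}<0 .$$

The slopes of f_t and g_t have opposite signs, as required.

(ii) Let (f, g) be a cover and put ζ_i = ⌈ξ_i/ξ_0⌉ ≥ 1. Then g_{i,μ,±}(ζ_i) > 0, so f_{i,μ,±}(ζ_i) < 0. Hence U_{x_iμ} > ζ_i U_μ and L_{x_iμ} < ζ_i L_μ. Induction on the degree gives L_μ ≤ μ(ζ)U_1 ≤ U_μ. Now (2) gives |Φ(ζ)| < 1, so Φ(ζ) = 0.

(i) Let ζ be a positive integer zero. For a small rational ε > 0, put

$$U_\mu=(1+\varepsilon)^{\deg\mu}\mu(\zeta),\quad L_\mu=(1-\varepsilon)^{\deg\mu}\mu(\zeta),\quad \xi_0=1,\quad \xi_i=\zeta_i-\tfrac12 .$$

Then (2) holds. The functions to the right of the signs ≻ behave as follows.

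- For (i, μ, +), the one for f is increasing and negative at ζ_i. The one for g is decreasing and negative at ζ_i + 1.
- For (i, μ, −), the one for f is decreasing and negative at ζ_i. The one for g is increasing and negative at ζ_i − 1.

These properties survive a small rational increase of all coefficients, which gives a rational cover in C_1 × C_2. ∎

## 4. From coverings to polytopes without lattice points

A *template* in ℝ^n consists of a finite nonempty index set I and, for each i ∈ I:

- an *anchor* p_i ∈ ¼ℤ^n with ‖p_i‖_∞ ≤ 2;
- an open cone, given by a finite set V_i ⊂ ℤ^n;
- a *nominal normal* ν_i ∈ ℚ^n ∖ {0}.

No nominal normal may be a positive multiple of another.

A tuple a = (a_i)_{i∈I} is *admissible* if each a_i lies in the i-th cone. Put

$$A_i(x)=a_i\cdot(x-p_i),\qquad Q(a)=\{x: A_i(x)\ge0\text{ for all }i\in I\}.$$

A point x is *central* for a if |a_i·x| ≤ 4‖a_i‖_1 for all i. We call the template

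- *strongly solvable* if arbitrarily close to (ν_i) there are rational admissible tuples a that positively span ℝ^n and satisfy Q(a) ∩ ℤ^n = ∅;
- *weakly solvable* if, for some real admissible a, the polyhedron Q(a) contains no central lattice point.

**Lemma 6.** From the cones of Lemma 5 one can compute a template in dimension n = 2N² + 6N, with |I| depending only on N, such that:

(i) if C_1 × C_2 contains a rational cover, the template is strongly solvable;

(ii) if the template is weakly solvable, C_1 × C_2 contains a cover.

### Construction

Define the set of *tests*

$$T=[N]\ \sqcup\ \{(j,r): 0\le j\le N,\ r\in\{\pm e_1,\dots,\pm e_N\}\}.$$

Each test t has a direction r_t ∈ ℤ^N, namely r_t = e_t for t ∈ [N], and r_{(j,r)} = r. Use coordinates (y, b, w) ∈ ℝ^T × ℝ^{2N} × ℝ^N = ℝ^n, and identify w ∈ ℝ^N with (0, 0, w). The *test points* are v_t = (e_t, 0, 0).

There are three kinds of indices, and each index *owns* certain points.

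- Two *main* indices, 1 and 2, both own all v_t with t ∈ [N].
- For 0 ≤ j ≤ N, *fence* j owns all v_{(j,r)}.
- Each *wall* has an affine function φ and owns one point, as in the table. The walls (t, j) are called the *guards* of t.

| wall | φ | owned point |
|---|---|---|
| c ∈ {0,1}^T, not a unit vector | 4 dist_c(y) − 1 | (c, e_1, 0) |
| ∗ | 7 − 4Σb | (e_1, e_1 + e_2, 0) |
| (t, j) ∈ T × [2N] | 4 dist_{e_t}(y) + 4Σb − 5b_j | (e_t, e_j, 0) |

Call all owned points *marked*. Direct substitution shows:

**(W)** Each wall function equals −1 at its own point. Each guard of t vanishes at v_t. All other values of wall functions at marked points are at least 3.

The nominal normal of a wall is the linear part of φ. Its anchor is a zero of φ, namely (c ± ¼e_1, 0, 0) with the appropriate sign, (0, (7/4)e_1, 0), or v_t, respectively. Number the main indices and fences i = 1, …, N + 3. Give them anchor 0 and the nominal normal defined by ν_i·x = Σb + i b_1. No two nominal normals are positive multiples of each other.

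Write a_i^w for the w-part of a_i. The i-th cone consists of those a_i for which some real σ_i satisfies the following conditions.

- **(A1)** ‖a_i^w‖_∞ < σ_i.
- **(A2)** |A_i(v)| < σ_i for each point v owned by i.
- **(A3)** A_i(v) > 2σ_i for every other marked point v, except when i is a guard of t and v = v_t. In that case we require a_i^w·r_t > 0 instead.
- **(A4)** If i is main, the tuple (s ↦ A_i(v_t + s r_t))_{t∈[N]} lies in C_i.

These amount to strict homogeneous linear inequalities in (a_i, σ_i), so they define an open cone.

### Proof of (i)

We first show that the integer points (y, b) satisfying all wall inequalities φ ≥ 0 are exactly the points (e_t, 0). These points satisfy the inequalities by (W).

Conversely, let (y, b) be an integer solution. By (1) and the first row of the table, the nearest vertex of y is some e_t. The second row gives Σb ≤ 1. If b ≠ 0, then

$$4\,\Sigma b-5\max_j b_j<0 .$$

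This is clear if max_j b_j ≥ 1. Otherwise Σb < 0 and max_j b_j ≥ Σb/2, and it follows again. So the guards of t force b = 0, and then y = e_t by (1).

The walls thus define a rational polyhedron in (y, b)-space whose set of lattice points is finite and nonempty. Hence this polyhedron is bounded.

Now take a rational cover (f, g), scaled so that all its coefficients have absolute value less than 1. Choose an integer L with L|f′_t| > 3 and L|g′_t| > 3 for all t. For a small rational δ > 0, put

$$A_1=\nu_1\cdot x+\delta\Big(\sum_{t\in[N]}\big(f_t(0)y_t+f'_tw_t\big)+3\sum_{t\notin[N]}y_t\Big),$$

and define A_2 in the same way from ν_2 and g. Let β_0 = −(1, …, 1) and β_j = e_j for j ∈ [N]. If i is fence j, put

$$A_i=\nu_i\cdot x+\delta\Big(3\sum_{v_t\text{ not owned by }i}y_t-\frac12\sum_{v_t\text{ owned by }i}y_t+\frac{\beta_j\cdot w}{2L}\Big).$$

These functions satisfy (A1)–(A4) with σ_i = δ, because ν_i·x vanishes at test points and is at least 1 at points owned by walls.

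Let Q_0 be defined by these inequalities A_i ≥ 0 and by all wall inequalities φ ≥ 0. Its normals positively span: in the homogeneous system, the walls force (y, b) = 0, and the fences then force w = 0. So Q_0 has finitely many lattice points, all of the form v_t + w.

None of them is v_t + s r_t with s ∈ ℤ_{≥0}. For t ∈ [N], this is the cover property. For t = (j, r), fence j is negative when s < L, and one of A_1, A_2 is negative when s ≥ L.

For each t, let u_{t,1}, …, u_{t,2N} be the list ±e_1, …, ±e_N with −r_t replaced by r_t. Then u_{t,j}·r_t ≥ 0, and the inequalities u_{t,j}·w ≥ 0 define the ray ℝ_{≥0} r_t. Hence, for a small rational η > 0, every lattice point v_t + w of Q_0 satisfies (u_{t,j} + ηr_t)·w < 0 for some j.

Replace the function φ of each guard (t, j) by

$$\varphi+\delta'(u_{t,j}+\eta r_t)\cdot w,$$

where δ′ > 0 is small and rational, and leave the other walls unchanged. This cuts off all lattice points of Q_0. By Lemma 4, it creates no new ones and preserves positive spanning. All wall functions still vanish at their anchors, and by (W) they satisfy (A1)–(A3) with σ_i = 5/4. Since δ and δ′ can be arbitrarily small, the template is strongly solvable.

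### Proof of (ii)

Let a be admissible, with no central lattice point in Q(a). Let f ∈ C_1 and g ∈ C_2 be the tuples in (A4). Fix t ∈ [N] and put

$$\alpha_i=a_i^w\cdot e_t,\qquad \tau=\min_{\alpha_i\ne0}\frac{\sigma_i}{|\alpha_i|}.$$

The minimum is defined because α_1α_2 < 0.

**Claim.** Let v be marked and let r = ±e_t. If v is a test point, assume that r is the direction of its test. Then, for every integer s with 0 ≤ s ≤ τ + 1, some owner i of v has A_i(v + sr) < 0.

Indeed, (A1) gives |sα_i| < 2σ_i for all i. So by (A3), the point v + sr satisfies the inequality of every index that does not own v. Each i has a marked point v′ with 2σ_i < A_i(v′), and A_i(v′) ≤ 3‖a_i‖_1 because marked points are 0/1 vectors. Therefore

$$|a_i\cdot(v+sr)|\le\|a_i\|_1+2\sigma_i\le4\|a_i\|_1 .$$

So v + sr is a central lattice point, and it lies outside Q(a). This proves the claim.

Suppose that τ is attained by a wall or a fence i. Put r = sign(α_i)e_t. Let v be the point owned by i if i is a wall, and let v = v_{(j,r)} if i is fence j. Then i is the only owner of v, and

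$$A_i(v+\lceil\tau\rceil r)>-\sigma_i+\tau|\alpha_i|=0 .$$

This contradicts the claim.

So τ is attained by a main index, say by 1; the other case is symmetric. By (A2), |f_t(0)| < τ|f′_t|. Suppose that f_t(s) ≥ 0 and g_t(s) ≥ 0 for some integer s ≥ 0. By the claim, s > τ + 1. This forces f′_t > 0, and hence g′_t < 0. But then f_t(⌈τ⌉) > 0 and g_t(⌈τ⌉) ≥ g_t(s) ≥ 0, which again contradicts the claim. Since t was arbitrary, (f, g) is a cover. ∎

## 5. From templates to finite sets

**Lemma 7.** Given a template in ℝ^n with n ≥ 2, and an integer q ≥ 4n + 4, put k = |I| + 2^{q−1} − 1. One can compute finite sets X⁻, X⁺ ⊂ ℤ^{q+n}, with X⁻ full-dimensional, such that the following hold for the condition

$$X^-\subseteq P\cap\mathbb Z^{q+n}\subseteq X^+. \tag{3}$$

(i) If the template is strongly solvable, some rational polytope P with at most k facets satisfies (3).

(ii) If some polyhedron P with at most k facets satisfies (3), the template is weakly solvable.

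### Four facts about the cube

Call z ∈ {0,1}^q odd or even according to its weight Σz. Let O be the set of odd vertices, and let E be the set of *nonzero* even vertices.

**(P1)** The linear parts 𝟏 − 2c of the functions dist_c, c ∈ E, positively span ℝ^q.

Their sum over all even c with c_l = 1 is −2^{q−2}e_l. Their sum over all c of weight 2 is ½(q − 1)(q − 4)𝟏. These sums positively span.

**(P2)** If z ∈ ℤ^q, Σz ≥ 1, and dist_c(z) ≥ 1 for all c ∈ E, then z ∈ O.

The nearest vertex c of z is nonzero, so by (1) it is odd. Let c′ arise from c by flipping coordinate l. Then dist_{c′}(z) = 1 + 2|z_l − c_l| − ‖z − c‖_1. We have c′ ∈ E for at least q − 1 values of l. Summing over these gives 2‖z − c‖_1 ≥ (q − 1)‖z − c‖_1, so z = c.

**(P3)** The sum of two distinct even vertices is a sum of two odd vertices. If c is even, z is odd, and their distance is at least 3, then 2c + z is a sum of three odd vertices.

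For the first statement, take a coordinate in which the two vertices differ and flip it in both. For the second, split the coordinates in which c and z differ into three sets of odd size, and flip each set separately in c.

**(P4)** There are nonzero vectors ν_c ∈ ℚ^n (c ∈ E) such that, for every z ∈ O, those with c adjacent to z positively span ℝ^n. They can be chosen so that no two of the vectors ν_j, j ∈ I ⊔ E, are positive multiples of each other.

We use a Hamming-code colouring. Let 2^ρ be the least power of two that is at least n + 1, so that 2^{ρ+1} ≤ q. Choose a list γ_1, …, γ_q containing every element of 𝔽_2^ρ at least twice, and a surjection κ: 𝔽_2^ρ → {e_1, …, e_n, −𝟏}. Put ν_c = κ(Σ_l c_lγ_l). Every value occurs at least twice among the neighbours of z, and hence at least once among its nonzero neighbours. A small generic rational perturbation gives the last condition.

### Construction

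Use coordinates (z, x) ∈ ℝ^q × ℝ^n. Put J = I ⊔ E, so that |J| = k. For c ∈ E, put p_c = 0 and V_c = ∅.

For distinct j, l ∈ J, choose v_{jl} = −v_{lj} ∈ ℤ^n with ν_j·v_{jl} > 0 > ν_l·v_{jl}. This is possible by (P4). Let W_j = V_j ∪ {v_{jl} : l ≠ j}.

For vectors s_j ∈ ℤ^n to be chosen below, define

$$h_j(z)=p_j+(\Sigma z)(s_j-p_j),\qquad \Lambda_j(z,x)=\nu_j\cdot(x-h_j(z)).$$

Fix a neighbour z_c of each c ∈ E. Define the following sets of lattice points:

$$H_i=\{(z,h_i(z)):z\in O,\ \Sigma z=5\}\quad(i\in I),\qquad H_c=\{(z_c,h_c(z_c))\}\quad(c\in E).$$

Note that h_i(z) = 5s_i − 4p_i when Σz = 5. Let X⁻ consist of the following points:

- **(X1)** (z, λs_i + x), for z ∈ O, i ∈ I, integers 0 ≤ λ < Σz, and x ∈ ℤ^n with ‖x‖_∞ ≤ 18;
- **(X2)** h + (0, v), for j ∈ J, h ∈ H_j and v ∈ W_j;
- **(X3)** (e_l, s_j), for j ∈ I and l ∈ [q].

The points (X1) with λ = 0 already form a full-dimensional set.

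We choose the s_j so that the following holds:

**(S)** Each Λ_j is positive at all listed points, except possibly at those listed in (X2) and (X3) for the index j itself.

To see that this is possible, take s_j = −Rν_j/‖ν_j‖_2 + O(1) and let R → ∞. Each point in question has the form (z, λs_l + O(1)), where either 0 ≤ λ < Σz, or λ = Σz and l ≠ j. The value of Λ_j there is

$$R\,\|\nu_j\|_2\big(\Sigma z-\lambda\cos\angle(\nu_j,\nu_l)\big)+O(1),$$

which tends to +∞.

Finally, put

$$X^+=\{(z,x)\in O\times\mathbb Z^n:\Lambda_c(z,x)\ge0\text{ for all }c\in E\text{ adjacent to }z\}\ \setminus\ \bigcup_{j\in J}H_j .$$

This set is finite by (P4). Each choice above is a choice of rational data satisfying a decidable condition, so it can be made by exhaustive search. Hence X⁻ and X⁺ are computable from the template alone.

### Proof of (i)

Take a tuple a as in the definition of strong solvability. Choose it so close to (ν_i) that a_i·v > 0 for all v ∈ W_i, and that (S) holds with a_i·(x − h_i(z)) in place of Λ_i. For a small rational ε > 0, put

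$$F_i(z,x)=a_i\cdot(x-h_i(z))+\varepsilon(1-\Sigma z)\qquad(i\in I).$$

Then F_i = −4ε on H_i. Also F_i ≥ 0 on X⁻: it equals a_i·v − 4ε at its own points (X2), it vanishes at its own points (X3), and it is positive at the others.

Condition (S) at the points (e_1, x) with ‖x‖_∞ ≤ 18 gives, by convexity, a_i·(p_i − s_i) > 0. We may assume that this number exceeds ε. Then, for Σz ≤ 0,

$$F_i(z,x)=A_i(x)+\varepsilon+(\Sigma z)\big(a_i\cdot(p_i-s_i)-\varepsilon\big)\le A_i(x)+\varepsilon .$$

By Lemma 4, the system A_i + ε ≥ 0 (i ∈ I) has no integer solution when ε is small. Hence, by (P2), every integer solution of

$$F_i\ge0\quad(i\in I),\qquad \operatorname{dist}_c(z)-1\ge0\quad(c\in E)$$

has z ∈ O. The normals of this system positively span, by (P1) and the choice of a.

For c ∈ E, the function Λ_c is positive on all of X⁻, so we may assume that it exceeds ε there. Put

$$F_c=\operatorname{dist}_c(z)-1+\delta(\Lambda_c-\varepsilon),\qquad P=\{F_j\ge0\text{ for all }j\in J\},$$

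where δ > 0 is small and rational. Then X⁻ ⊂ P. By Lemma 4, P is a polytope and its lattice points have z ∈ O. At such a point, Λ_c ≥ ε for every c ∈ E adjacent to z. In particular the point lies in no H_c. It lies in no H_i either, so it belongs to X⁺.

### Proof of (ii)

The polyhedron P is full-dimensional, so it is defined by at most k inequalities F ≥ 0.

**Step 1: labelling the inequalities.** For h ∈ H_j and h′ ∈ H_l with j ≠ l, the sum

$$h+h'=\big(h+(0,v_{jl})\big)+\big(h'+(0,v_{lj})\big)$$

is a sum of two points of X⁻. So no inequality is violated by both h and h′. On the other hand, every point of each of the k nonempty sets H_j violates some inequality. Hence there are exactly k inequalities, and they can be labelled so that F_j < 0 on all of H_j.

Write F_j(z, x) = ψ_j(z) + a_j·x with ψ_j affine. By (X2), the tuple a = (a_i)_{i∈I} is admissible.

**Step 2: the inequalities indexed by I.** Let i ∈ I, and let h ∈ H_i be the point over e_1 + … + e_5. Since F_i is affine, (X3) gives

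$$4F_i(0,p_i)=\sum_{l=1}^5F_i(e_l,s_i)-F_i(h)>0 .$$

Therefore

$$F_i(0,x)>A_i(x)\qquad\text{for all }x. \tag{4}$$

Next let c ∈ E. There are two vertices of weight 5 with disjoint supports, so some vertex z of weight 5 has distance at least 3 from c. By (P3), write 2c + z = z¹ + z² + z³ with odd vertices z¹, z², z³. Their weights add up to at least 9. So there are integers λ_1, λ_2, λ_3 with sum 5 and 0 ≤ λ_r < Σz^r. For x ∈ {−5, 5}^n,

$$2(c,x)+(z,h_i(z))=(z^1,\lambda_1s_i+2x-4p_i)+(z^2,\lambda_2s_i)+(z^3,\lambda_3s_i).$$

The three points on the right are of type (X1), and F_i(z, h_i(z)) < 0. Hence F_i(c, x) > 0 for all such x, which means that

$$\psi_i(c)>5\|a_i\|_1\qquad(i\in I,\ c\in E). \tag{5}$$

**Step 3: the other inequalities.** Let j ∈ J, and let c, c′ be distinct even vertices. By (P3) and the points (X1) with λ = 0,

$$\psi_j(c)+\psi_j(c')\ge2\|a_j\|_1. \tag{6}$$

For each c ∈ E, the point (c, 0) is not in X⁺, so ψ_j(c) < 0 for some j. By (5), this j lies in E. By (6), different vertices c require different j. After relabelling the inequalities indexed by E, we may assume that ψ_c(c) < 0 for all c ∈ E.

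Put σ_c = ‖a_c‖_1 − ψ_c(c) > 0. Then (6) gives

$$\psi_c(c')\ge\sigma_c+\|a_c\|_1\qquad\text{for every even }c'\ne c,\text{ including }c'=0. \tag{7}$$

**Step 4: there is no central lattice point.** Suppose that x ∈ Q(a) is a central lattice point. The point (0, x) is not in X⁺, so it violates an inequality. By (4), this inequality is indexed by some c ∈ E, and then (7) gives |a_c·x| > σ_c.

Choose c ∈ E maximizing |a_c·x|/σ_c, and put θ = σ_c/(a_c·x). Then |θ| < 1, and |θ a_{c′}·x| ≤ σ_{c′} for all c′ ∈ E. Take x̃ ∈ ℤ^n with ‖x̃ − θx‖_∞ ≤ 1. By (7), (5) and centrality,

$$\begin{aligned}
F_c(c,\tilde x)&\ge\psi_c(c)+\sigma_c-\|a_c\|_1=0,\\
F_{c'}(c,\tilde x)&\ge\psi_{c'}(c)-\sigma_{c'}-\|a_{c'}\|_1\ge0&&(c'\in E\setminus\{c\}),\\
F_i(c,\tilde x)&\ge\psi_i(c)-4\|a_i\|_1-\|a_i\|_1\ge0&&(i\in I).
\end{aligned}$$

So (c, x̃) is a lattice point of P with c ∉ O, contradicting (3). Hence the template is weakly solvable. ∎

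## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Apply Lemmas 5, 6 and 7 with n = 2N² + 6N and q = d − n ≥ 4n + 4. The resulting k depends only on m, D and d. Let 𝒳 be the family of all lattice-convex X with X⁻ ⊆ X ⊆ X⁺. Parts (i) of the three lemmas give 1 ⇒ 2. The implication 2 ⇒ 3 is trivial. Parts (ii) give 3 ⇒ 1. ∎

*Proof of Corollary 2.* We use Jones's quantitative form [Jo] of the Davis–Putnam–Robinson–Matiyasevich theorem: it is undecidable whether an integer polynomial of degree at most 4 in 58 unknowns has a positive integer zero. The polynomials that have such a zero are recursively enumerable, so those that have none are not.

For m = 58 and D = 4, we get N = 4,174,840 and 10N² + 30N + 4 < 2·10¹⁴. By Theorem 1, an enumeration of {X : rc(X) > k} or of {X : rc_ℚ(X) > k} would give an enumeration of the polynomials without a positive integer zero. So neither enumeration exists.

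Finally, it is decidable whether a given rational polyhedron is a relaxation of X. A computable bound on the encoding length would therefore let us compute rc_ℚ by exhaustive search. ∎

## 7. Proof and scope of Theorem 3

We use two published results.

- **Flatness** (Khinchine; see [KL]). There is an explicit constant ω_d such that every convex body in ℝ^e, e ≤ d, without lattice points has width at most ω_d along some primitive integer vector.
- **Mixed linear arithmetic** (Weispfenning [W]). The first-order theory of (ℝ, +, <, 1) with a predicate for ℤ is decidable.

**Step 1: finitely many cylinders.** We compute a finite list of pairs (U, C) ∈ GL_d(ℤ) × ℤ_{>0} such that every relaxation P satisfies

$$UP\subseteq[-C,C]^{d-1}\times\mathbb R \tag{8}$$

for some listed pair. It suffices to treat compact P. In general, intersect P with larger and larger cubes and use the finiteness of the list.

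We bound one coordinate at a time, branching into finitely many cases at each stage. Suppose that, after a unimodular change of coordinates, the first j coordinates are bounded on P by C ≥ 1 in absolute value, where 0 ≤ j ≤ d − 2. By the hypothesis of the theorem, we can find a rational point o in the interior of conv X whose first j coordinates are integers. Choose a rational δ > 0 with o + [−δ, δ]^d ⊆ conv X, and put

$$S=\{y\in\mathbb R^{d-j}:o+(0,y)\in P\}\supseteq[-\delta,\delta]^{d-j}.$$

For x ∈ P, write x − o = (x′, x″) ∈ ℝ^j × ℝ^{d−j}, so that ‖x′‖_∞ ≤ 2C. The segment from x to o − (δx′/(2C), 0) lies in P. It follows that θx″ ∈ S, where θ = δ/(2C + δ).

The slice of P through o contains at most |X| lattice points. So a translate of S misses a coset of (|X| + 1)ℤ^{d−j}. By flatness, S has width at most B = (|X| + 1)ω_d along some primitive u ∈ ℤ^{d−j}. Therefore

$$\|u\|_1\le B/(2\delta)\qquad\text{and}\qquad|u\cdot x''|\le B/\theta\quad\text{for all }x\in P.$$

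Branch over the finitely many possible u. In each branch, make u the next coordinate by a unimodular change of the last d − j coordinates, and increase C accordingly. This completes the induction.

By (8), an unbounded relaxation would have a rational recession direction, and hence infinitely many lattice points. So every relaxation is bounded. Moving its facets slightly outwards and then making them rational gives, by Lemma 4, a rational relaxation. Hence rc(X) = rc_ℚ(X).

**Step 2: deciding whether rc(X) ≤ k.** Fix a listed pair whose cylinder contains UX, and change coordinates so that U is the identity. Let π delete the last coordinate. Choose rational o and δ > 0 with o + [−δ, δ]^{d−1} ⊆ conv π(X); then δ ≤ C. Put

$$Z=\{z\in\delta\mathbb Z^{d-1}:3C\le\|z-o\|_\infty\le5C\}.$$

This finite set misses [−C, C]^{d−1}. Suppose a convex set contains π(X) and a point at ℓ_∞-distance at least 8C from o. Then it contains an axis-parallel cube of side δ centred at distance 4C from o, so it meets Z.

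Consider the statement that there is a system of k inequalities such that:

1. all points of X satisfy it;
2. it has no solution (z, s) with z ∈ Z and s ∈ ℝ;
3. every integer solution (z, s) with ‖z − o‖_∞ ≤ 8C lies in X.

Any such system defines a relaxation of X. Conversely, every relaxation with at most k facets that satisfies (8) gives such a system.

As in the treatment of parallel lines in [AS], scale each inequality so that its last coefficient lies in {−1, 0, 1}, and distinguish the 3^k cases. Since z ranges over finite sets of rational constants, no products of variables remain. The statement is thus a sentence of mixed linear arithmetic, and it is decidable. Testing all listed pairs for k = 1, 2, … computes rc(X). ∎

### Comparison with the earlier criteria

Interior lattice points project to interior lattice points, so Theorem 3 contains case (b). Let w_H(e) be the largest lattice width of a hollow lattice e-polytope. Projection does not decrease lattice width, so Theorem 3 applies whenever the width of X exceeds w_H(d − 2). Since w_H(d − 2) ≤ w^∞(d) by [BHHS], it also contains case (c).

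The extension is strict. Haase and Ziegler found a lattice 4-simplex of lattice width 4 whose only lattice points are its vertices Y = {y_0, …, y_4}. Also, w_H(3) = 3. (See [BHHS] for both facts.) The set X = Y × {0, …, 4} ⊂ ℤ^5 has width 4, so Theorem 3 applies to it.

Choose an observer v of Y in conv(Y ∪ {y_1 + y_2 − y_3}). All barycentric coordinates of v are at most 1, so every point of Y ∪ {v} is a vertex of conv(Y ∪ {v}). It follows that (v, s) is an observer of X for every s ∈ ℤ. Thus X has infinitely many observers and satisfies none of (a)–(c).
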